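\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{exmp*}{Example}

\begin{document}

\title[Frames, eigenvalue sums and the IDS]
{Frames, Eigenvalue Sums and the Integrated Density of States}
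\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Lenz, Peyerimhoff and
Veseli\'c on random operators over groupoids: the formula for the
canonical trace, and the equality of the abstract density of states
with the one obtained by exhaustion.

The first is derived from a Parseval identity. The second is derived,
for random Schr\"odinger operators on manifolds, from the variational
principle for sums of eigenvalues, without heat kernels or Laplace
transforms. The freeness and curvature hypotheses are not needed. The
same argument covers quasicrystal and percolation models.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove, by elementary Hilbert space
arguments, the two central statements of the paper \cite{LPV07} by
Lenz, Peyerimhoff and Veseli\'c. They are the following.

\begin{itemize}
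\item[(T1)] The averaged local trace is a faithful, semifinite, normal
trace on the von Neumann algebra of random operators over a groupoid
(\cite[Thm.~4.2]{LPV07}; Theorem \ref{trace} below).
\item[(T2)] For random Schr\"odinger operators on an amenable covering
manifold, this trace computes the integrated density of states (IDS)
defined by exhaustion (\cite[Thm.~6.1]{LPV07}; Theorem \ref{main}
below).
\end{itemize}

Our main goal is (T2), the Pastur-\v Subin trace formula. Its proof
will use (T1), and it will include the existence of the IDS, which
\cite{LPV07} takes from the companion paper \cite{LPV04}. The two
discrete examples of \cite{LPV07} are treated in Sections
\ref{quasi} and \ref{perc}.

\smallskip

We first recall how these results have been obtained so far. In
Euclidean space the trace formula is due to Pastur \cite{Pa} and
\v Subin \cite{Sh}. On amenable coverings it was proved by Adachi and
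Sunada \cite{AS} for periodic operators; see also \cite{DM}. Random
potentials were treated in \cite{PV} and random metrics in
\cite{LPV04}; see \cite{Ve04} for a survey. The only proof of (T2) in
full generality that we know of is that of \cite{LPV04,LPV07}. It uses
\begin{itemize}
\item the Li-Yau heat kernel bounds, for which a uniform lower bound
on the Ricci curvature is assumed,
\item their extension to singular potentials, and a principle of not
feeling the boundary which is uniform in the randomness,
\item a convergence theorem and a uniqueness theorem for Laplace
transforms of unbounded measures.
\end{itemize}
None of these enters our proof. In $\RR^d$, Doi, Iwatsuka and Mine
\cite{DIM} have already compared the two definitions of the IDS by
functional analytic methods based on the min-max principle.

For (T1), the paper \cite{LPV07} quotes semifiniteness from Connes
\cite{Co} and, under a freeness assumption, the trace property as
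well. For manifolds it gives a second proof of the trace property by
means of Carleman operators, an approximate identity and the heat
semigroup.

\smallskip

The model in (T2) is the following.

\begin{exmp*}{\bf (RSM)}
Let a group $\Gamma$ act freely, properly discontinuously and
cocompactly by isometries on a connected Riemannian manifold
$(X,g_0)$. Let it also act ergodically, preserving the measure, on a
countably generated probability space $(\Omega,\PP)$. We are given
metrics $g_\omega$ and potentials $0\le V_\omega\in L^1_{\rm loc}(X)$,
both jointly measurable, and a constant $C_g$ with
\begin{equation}\label{quasiiso}
C_g^{-1}g_0\le g_\omega\le C_g\,g_0\qquad(\omega\in\Omega).
\end{equation}
Let $H_\omega$ be the selfadjoint operator in $L^2(X,\vol_\omega)$
belonging to the closure of the form
\[
Q_\omega(f)=\int_X\big(|\nabla f|_\omega^2+V_\omega|f|^2\big)\,
d\vol_\omega,\qquad f\in C_c^\infty(X).
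\]
Each $\gamma\colon(X,g_{\gamma^{-1}\omega})\to(X,g_\omega)$ is required
to be an isometry, and the unitary map $f\mapsto f(\gamma^{-1}\cdot)$
is required to carry $H_{\gamma^{-1}\omega}$ to $H_\omega$. As in
\cite{LPV07}, it is part of the model that bounded Borel functions of
$H_\omega$ are weakly measurable in $\omega$.

For an open, relatively compact $A\subset X$, the Dirichlet operator
$H_\omega^A$ belongs to the closure $Q_\omega^A$ of the same form on
$C_c^\infty(A)$. Its spectrum is discrete by Rellich's theorem.
\end{exmp*}

We close the introduction with the plan of the proofs and the sources
of the ideas in them. For (T1) we translate a local orthonormal basis
by the groupoid. This produces a Parseval frame, and the trace property
follows in the same way as the equality of the Hilbert-Schmidt norms of
an operator and its adjoint. Partial sums over the frame give
semifiniteness. Translated sections and the operators built from them
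are basic tools of \cite{Co}. The symmetry which we use is the one
behind Atiyah's $\Gamma$-trace \cite{At}, the mass transport principle
\cite{AL} and \cite[Prop.~4.5]{LPV07}.

For (T2) we replace $e^{-tH}$ by $(\lambda-H)_+$. The trace of
$(\lambda-H^A_\omega)_+$ can be estimated from both sides with trial
functions, and the two estimates differ by a boundary term. One of them
is Berezin's inequality \cite{Be}. The other comes from cutting off a
spectral projection and using the IMS formula. This pair of estimates
is well known in semiclassical analysis, and the version closest to
ours is that of Frank and Geisinger \cite[Sect.~2]{FG}, where the
traces are computed by Fourier transform. In our situation nothing has
to be computed. The ergodic theorem removes the boundary term as soon
as the spectral projections of bounded intervals have finite trace, and
this follows from Rellich's theorem and (T1). The one deep result which
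we quote is Lindenstrauss' ergodic theorem, on which the earlier proof
rests as well.

\section{Abstract setting: groupoids and frames}

In this section we fix the setting of \cite[Sects.~2 and 3]{LPV07} and
construct the frame.

Let $\calG$ be a measurable groupoid with set of units $\Omega$ and
range and source maps $r,s$. It carries a \emph{transverse function}
$\nu$, i.e., a measurable, left invariant family of measures
$\nu^\omega$ on the sets $\calG^\omega=r^{-1}(\omega)$. Let $\mu$ be a
measure on $\Omega$ such that
$\mu\circ\nu=\int\nu^\omega\,d\mu(\omega)$ is invariant under
$g\mapsto g^{-1}$. In particular,
\begin{equation}\label{null}
\mu(Z)=0\quad\Longrightarrow\quad
(\mu\circ\nu)(s^{-1}Z)=(\mu\circ\nu)(r^{-1}Z)=0 .
\end{equation}
Let $\calG$ act measurably on a bundle $\pi\colon\calX\to\Omega$,
preserving a measurable family of measures $\alpha^\omega$ on the
fibres $\calX^\omega$. As in \cite{Co,LPV07}, families of measures are
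understood to be $\sigma$-finite in the sense required by Fubini's
theorem. We assume that the $\sigma$-algebras of
$(\calX,\mu\circ\alpha)$ and $(\Omega,\mu)$ are generated by countable
covers by sets of finite measure, and that there is a measurable
$u\colon\calX\to[0,\infty[$ with
\begin{equation}\label{unity}
\int_{\calG^{\pi(p)}}u(g^{-1}p)\,d\nu^{\pi(p)}(g)=1
\qquad\text{for all }p\in\calX .
\end{equation}
This is an \emph{admissible setting} in the sense of \cite{LPV07},
except that $u$ is allowed to have zeros.

Put $\calH_\omega=L^2(\calX^\omega,\alpha^\omega)$ and
$\calH=L^2(\calX,\mu\circ\alpha)$, and write $f_\omega$ for the
restriction of $f$ to $\calX^\omega$. The formula
$U_gf=f(g^{-1}\cdot)$ defines unitaries
$U_g\colon\calH_{s(g)}\to\calH_{r(g)}$. A \emph{bounded random
operator} is a weakly measurable, essentially bounded family of bounded
operators $B_\omega$ on $\calH_\omega$ with $B_{r(g)}U_g=U_gB_{s(g)}$
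for all $g$. These families act fibrewise on $\calH$ and, modulo null
sets, form the von Neumann algebra $\calN=\calN(\calG,\calX)$. We only
use that $\calN$ is a $*$-algebra containing the square roots of its
positive elements, which is clear from fibrewise functional calculus.

For a bounded operator $B\ge0$ on an $L^2$-space with orthonormal basis
$(f_k)$ and a measurable function $w\ge0$ we write
\[
\tr(wB):=\sum_k\int w\,|B^{1/2}f_k|^2\in[0,\infty].
\]
For bounded $w$ this equals
$\tr(B^{1/2}wB^{1/2})=\tr(w^{1/2}Bw^{1/2})$, and in general it is the
increasing limit of these traces for the truncations of $w$. It is
additive and monotone in both $w$ and $B$.

\begin{lemma}\label{frame}
Let $u$ satisfy \eqref{unity}. There are $\xi_j\in\calH$, $j\in\NN$,
with $\xi_{j,\omega}\in\calH_\omega$ for all $\omega$, which have the
following properties.

{\rm(a)} For almost every $\omega$ and all bounded $B\ge0$ on
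$\calH_\omega$,
\[
\tr(u_\omega B)=\sum_j\langle\xi_{j,\omega},B\xi_{j,\omega}\rangle .
\]

{\rm(b)} For all $\omega$ and all $f\in\calH_\omega$,
\[
\sum_j\int_{\calG^\omega}|\langle U_g\xi_{j,s(g)},f\rangle|^2\,
d\nu^\omega(g)\le\|f\|^2 .
\]
For almost every $\omega$, equality holds for all $f$.
\end{lemma}

\begin{proof}
Split $\calX$ into countably many measurable pieces such that $u$ is
bounded on each piece and each piece lies over a set of finite
$\mu$-measure. For $\omega$ outside a null set $Z$, the characteristic
functions of finite intersections of the generating sets lie in
$\calH_\omega$ and are total there. Restrict them to a piece and apply
the Gram-Schmidt procedure in each fibre. Let the output be zero
whenever a vector depends on its predecessors, and also over $Z$. The
coefficients are measurable in $\omega$. Doing this for all pieces we
obtain measurable functions $e_j$, each supported in one piece, whose
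nonzero restrictions form an orthonormal basis of $\calH_\omega$ for
$\omega\notin Z$.

Put $\xi_j=u^{1/2}e_j$. Then $\xi_j\in\calH$ by the choice of the
pieces. Parseval's identity, applied on each piece, gives
\begin{equation}\label{local}
\sum_j|\langle\xi_{j,\omega},h\rangle|^2=\int u\,|h|^2\,d\alpha^\omega
\qquad(h\in\calH_\omega,\ \omega\notin Z),
\end{equation}
while the left side vanishes for $\omega\in Z$. Taking $h=B^{1/2}f_k$
and summing over $k$ proves (a). For (b) take
$h=U_g^*f\in\calH_{s(g)}$. The right side of \eqref{local} becomes
$\int u(g^{-1}p)|f(p)|^2d\alpha^\omega(p)$, and by \eqref{unity} its
integral over $g\in\calG^\omega$ is $\|f\|^2$. This proves the
inequality. Equality holds if $\nu^\omega(s^{-1}Z)=0$, which is true
for almost every $\omega$ by \eqref{null}.
\end{proof}

\section{The canonical trace}

In this section we deduce (T1) from Lemma \ref{frame}.

\begin{theorem}\label{trace}
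The quantity
\[
\tau(B)=\int_\Omega\tr(u_\omega B_\omega)\,d\mu(\omega),
\qquad 0\le B\in\calN,
\]
is the same for all $u$ satisfying \eqref{unity}. It defines a
faithful, semifinite, normal trace on $\calN$.
\end{theorem}

\begin{proof}
Write $\tau_u$ for the moment. By Lemma \ref{frame}(a),
\begin{equation}\label{vector}
\tau_u(B)=\sum_j\langle\xi_j,B\xi_j\rangle_{\calH},
\end{equation}
so $\tau_u$ is a normal weight. For $\xi,\eta\in\calH$ put
\[
[\xi,\eta]=\int_\calG|\langle U_g\xi_{s(g)},\eta_{r(g)}\rangle|^2\,
d(\mu\circ\nu)(g)\in[0,\infty].
\]
This is well defined by \eqref{null}. For $C\in\calN$ we have
\[
[\xi,\eta]=[\eta,\xi],\qquad[\xi,C\eta]=[C^*\xi,\eta],\qquad
\sum_j[\xi_j,\eta]=\|\eta\|^2 .
\]
These identities follow from the invariance of $\mu\circ\nu$ under
inversion, the equivariance of $C$ and Lemma \ref{frame}(b),
respectively.

Let $v$ also satisfy \eqref{unity}, with associated sequence
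$(\eta_k)$. Then
\[
\tau_u(C^*C)=\sum_j\|C\xi_j\|^2=\sum_{j,k}[\eta_k,C\xi_j]
=\sum_{j,k}[\xi_j,C^*\eta_k]=\sum_k\|C^*\eta_k\|^2=\tau_v(CC^*).
\]
The choice $C=B^{1/2}$ gives independence of $u$, and $v=u$ gives the
trace property.

If $\tau(C^*C)=0$, then all $C\xi_j$ vanish. Hence
$\|C^*\eta\|^2=\sum_j[C\xi_j,\eta]=0$ for all $\eta$, and $\tau$ is
faithful.

Finally, let $T_{n,\omega}$ be the operator whose quadratic form is the
sum of the first $n$ terms in Lemma \ref{frame}(b). It satisfies
$0\le T_{n,\omega}\le\Id$, it is weakly measurable, and it is
equivariant because $\nu$ is left invariant. Thus $T_n\in\calN$ and
$\langle\eta,T_n\eta\rangle=\sum_{j\le n}[\xi_j,\eta]$. It follows that
$T_n\uparrow\Id$ and
\[
\tau(T_n)=\sum_{j\le n}\sum_k[\xi_k,\xi_j]
=\sum_{j\le n}\|\xi_j\|^2<\infty .
\]
So every $B\ge0$ in $\calN$ is the increasing limit of the operators
$B^{1/2}T_nB^{1/2}$, whose traces
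$\tau(T_n^{1/2}BT_n^{1/2})\le\|B\|\tau(T_n)$ are finite. Together with
normality, this is semifiniteness.
\end{proof}

\begin{definition}
Let $H$ be selfadjoint with spectral projections $E_H(\cdot)\in\calN$.
Its \emph{abstract density of states} is $\rho_H=\tau(E_H(\cdot))$.
\end{definition}

By \eqref{vector}, $\rho_H$ is the sum of the spectral measures of the
vectors $\xi_j$. For $H$ bounded below, Fubini's theorem therefore
gives
\begin{equation}\label{layer}
\tau\big((\lambda-H)_+\big)
=\int_{-\infty}^\lambda\rho_H(]-\infty,t[)\,dt .
\end{equation}

\section{The Pastur-\v Subin trace formula for (RSM)}\label{rsm}

In this section we prove (T2). Fix a relatively compact Borel set
$\calD\subset X$ which meets every $\Gamma$-orbit exactly once and
whose boundary is a null set, for instance the polyhedral fundamental
domain of \cite[Sect.~3]{AS}. Example (RSM) is an admissible setting
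with $\calG=\Omega\times\Gamma$, counting measures $\nu^\omega$,
$\mu=\PP$, $\calX=\Omega\times X$, $\alpha^\omega=\vol_\omega$ and
$u=\chi_\calD$. Thus $\tau(B)=\EE\tr(\chi_\calD B_\bullet)$. For a given
$\lambda$ we abbreviate
\[
P=E_H(]-\infty,\lambda[),\qquad K=(\lambda-H)_+=(\lambda-H)P .
\]

We begin with a von Neumann algebra version of the usual min-max bound
on the number of eigenvalues. Comparisons of this kind are standard for
$\Gamma$-dimensions, cf.~\cite{ES}.

\begin{lemma}\label{finite}
For every $\lambda>0$ we have $\tau(P)<\infty$.
\end{lemma}

\begin{proof}
Let $W$ be an open, relatively compact neighbourhood of
$\overline\calD$. By Rellich's theorem the restriction map
$H^1(W)\to L^2(\calD)$ is compact. So for $\epsilon>0$ there is a
finite dimensional subspace $F\subset L^2(\calD)$ with
\[
\dist(f|_\calD,F)^2\le\epsilon\,\|f\|_{H^1(W)}^2\qquad(f\in H^1(W)),
\]
where the norms refer to $g_0$. Let $\Pi_\omega$ be the orthogonal
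projection in $L^2(X,\vol_\omega)$ onto the closed span of the
$\Gamma$-translates of $F$. These translates live on disjoint sets. The
family $(\Pi_\omega)$ is equivariant, and it is measurable by
Gram-Schmidt in each translate. Hence $\Pi\in\calN$ and
$\tau(\Pi)=\dim F$.

Sum the displayed inequality over all translates. As the sets
$\gamma W$ have bounded overlap, \eqref{quasiiso} and $V_\omega\ge0$
give
\[
\|f-\Pi_\omega f\|_\omega^2\le
c\,\epsilon\,\big(Q_\omega(f)+\|f\|_\omega^2\big)
\qquad(f\in\dom Q_\omega)
\]
with $c$ independent of $\epsilon$ and $\omega$. Choose $\epsilon$ with
$c\,\epsilon(\lambda+1)=\frac12$. Then
$\|f\|_\omega^2\le2\|\Pi_\omega f\|_\omega^2$ on the range of
$P_\omega$, that is, $P\le2P\Pi P$. By the trace property,
\[
\tau(P)\le2\tau(P\Pi P)=2\tau(\Pi P\Pi)\le2\tau(\Pi)=2\dim F.
\qedhere
\]
\end{proof}

The next estimate takes the place of the principle of not feeling the
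boundary. It concerns a single $\omega$, which we drop from the
notation. Let $d_0$ be the distance function of $g_0$ and put
$\partial_2A=\{x\in A\mid d_0(x,X\setminus A)\le2\}$.

\begin{prop}\label{compare}
Let $\lambda>0$, and let $A\subset X$ be open and relatively compact
with $\tr(\chi_AP)<\infty$. Then
\[
0\le\tr(\chi_AK)-\tr(\lambda-H^A)_+
\le(\lambda+C_g)\tr(\chi_{\partial_2A}P).
\]
\end{prop}

\begin{proof}
Put $K^A=(\lambda-H^A)_+$. The form $Q$ extends $Q^A$. Hence the
spectral theorem, applied to $H$ and to $H^A$, gives
\begin{equation}\label{both}
\lambda\|f\|^2-Q(f)\le
\min\big\{\langle f,Kf\rangle,\langle f,K^Af\rangle\big\}
\qquad(f\in\dom Q^A).
\end{equation}
First insert the orthonormal eigenfunctions $\psi_i$ of $H^A$ with
eigenvalues below $\lambda$. Summation yields
$\tr K^A\le\sum_i\langle\psi_i,K\psi_i\rangle\le\tr(\chi_AK)$, which is
the first inequality.

For the second let $\varphi(x)=\min\{1,(d_0(x,X\setminus A)-1)_+\}$.
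This is a Lipschitz function with compact support in $A$, and almost
everywhere
\begin{equation}\label{cut}
0\le\chi_A-\varphi^2\le\chi_{\partial_2A},\qquad
|\nabla\varphi|^2\le C_g\,\chi_{\partial_2A}.
\end{equation}
Multiplication by $\varphi$ is bounded in the form norm, and it maps
$C_c^\infty(X)$ into $\dom Q^A$, as mollification shows. So it maps
$\dom Q$ into $\dom Q^A$. The product rule gives the IMS formula
\[
Q(\varphi f)=\re Q(\varphi^2f,f)+\int|\nabla\varphi|^2|f|^2\,d\vol
\qquad(f\in\dom Q).
\]
Let $(f_j)$ be an orthonormal basis of the range of $P$. Then
$f_j\in\dom H$ and $(\lambda-H)f_j=Kf_j$. Inserting $\varphi f_j$ in
\eqref{both}, we get
\[
\re\langle f_j,\varphi^2Kf_j\rangle
-\int|\nabla\varphi|^2|f_j|^2\,d\vol
\le\langle\varphi f_j,K^A\varphi f_j\rangle .
\]
Now sum over $j$. The right sides add up to at most $\tr K^A$, because
$\varphi P\varphi\le\Id$. Since $P\varphi^2P$ is of trace class, the
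first terms on the left add up to
$\tr(P\varphi^2PK)=\tr(K^{1/2}\varphi^2K^{1/2})$. Thus
\[
\tr(\varphi^2K)-\tr(|\nabla\varphi|^2P)\le\tr K^A .
\]
The second inequality follows from \eqref{cut} and $K\le\lambda P$.
\end{proof}

To pass from sums of eigenvalues to their number we use a classical
fact, often called Griffiths' lemma.

\begin{lemma}\label{diff}
Let $N^n,N\colon\RR\to\RR$ be nondecreasing, and let
$\int_a^bN^n\to\int_a^bN$ for all rational $a<b$. Then
$N^n(\lambda)\to N(\lambda)$ at every continuity point $\lambda$ of
$N$.
\end{lemma}

\begin{proof}
Averaging over $[a,b]$ gives $\limsup N^n(\lambda)\le N(b)$ if
$\lambda<a<b$, and $\liminf N^n(\lambda)\ge N(a)$ if $a<b<\lambda$. Let
$a$ and $b$ tend to $\lambda$.
\end{proof}

From now on let $\Gamma$ be amenable, and let $(I_n)$ be a
\emph{tempered F{\o}lner sequence}. With the conventions of \cite{PV},
this is an increasing sequence of finite nonempty subsets of $\Gamma$
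with $|I_n\gamma\,\triangle\,I_n|/|I_n|\to0$ for all $\gamma$ and
$\sup_n|I_{n+1}I_n^{-1}|/|I_{n+1}|<\infty$. Lindenstrauss' ergodic
theorem \cite{Li}, applied to the sets $I_n^{-1}$, states that for
every $h\in L^1(\Omega,\PP)$
\begin{equation}\label{ergodic}
\lim_{n\to\infty}\frac1{|I_n|}\sum_{\gamma\in I_n}h(\gamma^{-1}\omega)
=\EE h\qquad\text{almost surely.}
\end{equation}
Let $A_n$ be the interior of $\overline{I_n\calD}$. It differs from
$I_n\calD$ by a null set. The normalized eigenvalue counting functions
are
\[
N_\omega^n(\lambda)=
\frac{|\{i\mid\lambda_i(H_\omega^{A_n})<\lambda\}|}{\vol_\omega(A_n)},
\]
where eigenvalues are repeated according to multiplicity.

\begin{theorem}\label{main}
The function
\[
N_H(\lambda)=\frac{\rho_H(]-\infty,\lambda[)}{\EE\vol_\bullet(\calD)}
\]
is finite, nondecreasing and left continuous. For almost every $\omega$
we have $N_\omega^n(\lambda)\to N_H(\lambda)$ at all continuity points
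$\lambda$ of $N_H$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{finite}, as $\rho_H$ is a
measure. Fix $\lambda>0$. By equivariance,
$\tr(\chi_{\gamma\calD}B_\omega)=\tr(\chi_\calD B_{\gamma^{-1}\omega})$
for $B=K$ and $B=P$, and
$\vol_\omega(\gamma\calD)=\vol_{\gamma^{-1}\omega}(\calD)$. Since
$\tau(K)\le\lambda\tau(P)<\infty$, \eqref{ergodic} gives almost surely
\begin{equation}\label{bulk}
\frac{\tr(\chi_{A_n}K_\omega)}{|I_n|}\to\tau(K),\qquad
\frac{\vol_\omega(A_n)}{|I_n|}\to\EE\vol_\bullet(\calD)>0 .
\end{equation}

We turn to the boundary term. Choose a finite set $S\subset\Gamma$ such
that $S\calD$ contains the open $3$-neighbourhood of $\calD$ with
respect to $d_0$, and let
$J_n=\{\gamma\in I_n\mid\gamma S\not\subset I_n\}$. Then
\begin{equation}\label{folner}
|J_n|\le\sum_{\sigma\in S}|I_n\sigma\setminus I_n|=o(|I_n|).
\end{equation}
If $\gamma S\subset I_n$, the open $3$-neighbourhood of $\gamma\calD$
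lies in $A_n$. Hence $\partial_2A_n\subset J_n\calD$ up to a null set.
The function $h(\omega)=\tr(\chi_\calD P_\omega)$ is integrable by
Lemma \ref{finite}. In particular, all $\tr(\chi_{A_n}P_\omega)$ are
almost surely finite. For every $m\in\NN$,
\[
\tr(\chi_{\partial_2A_n}P_\omega)
\le\sum_{\gamma\in J_n}h(\gamma^{-1}\omega)
\le m|J_n|+\sum_{\gamma\in I_n}(h-m)_+(\gamma^{-1}\omega).
\]
After division by $|I_n|$ the right side tends almost surely to
$\EE(h-m)_+$, by \eqref{ergodic} and \eqref{folner}. Letting
$m\to\infty$ we find $\tr(\chi_{\partial_2A_n}P_\omega)=o(|I_n|)$
almost surely.

Proposition \ref{compare}, \eqref{bulk} and \eqref{layer} now show that
almost surely
\[
\int_{-\infty}^\lambda N_\omega^n(t)\,dt
=\frac{\tr(\lambda-H_\omega^{A_n})_+}{\vol_\omega(A_n)}
\longrightarrow\frac{\tau(K)}{\EE\vol_\bullet(\calD)}
=\int_{-\infty}^\lambda N_H(t)\,dt .
\]
For $\lambda\le0$ both sides vanish. One set of full measure serves for
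all rational $\lambda$, and Lemma \ref{diff} completes the proof.
\end{proof}

\begin{remark}
(i) In \cite{LPV07} the IDS is the left continuous, nondecreasing
function which is the almost sure limit of $N_\omega^n$ at its
continuity points. Two such functions agree off a countable set, and
hence everywhere. So Theorem \ref{main} contains
\cite[Thm.~6.1]{LPV07}.

(ii) Section 6 of \cite{LPV07} also assumes a uniform lower bound on
the Ricci curvature of $g_\omega$ and a uniform bound on the gradient
of the density $d\vol_0/d\vol_\omega$. We have used neither.
\end{remark}

\section{Quasicrystal models}\label{quasi}

In this section and the next we check that the method also yields the
trace formulas for the discrete examples of \cite{LPV07}, which are
quoted there from work of Lenz and Stollmann (see \cite{LS}) and of
Veseli\'c \cite{Ve05}. Here $\tau(\Id)$ is finite, so Lemma
\ref{finite} is not needed, and a sharp cutoff can be used in
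Proposition \ref{compare}.

\begin{lemma}\label{discrete}
Let $H$ be bounded and selfadjoint on $\ell^2(Y)$, let $A\subset Y$ be
finite, and let $H^A$ be the compression of $H$ to $\ell^2(A)$. Let
$b(A)$ be the number of $x\in A$ with $H(x,y)\ne0$ for some
$y\notin A$. Then for all $\lambda\in\RR$
\[
0\le\tr\big(\chi_A(\lambda-H)_+\big)-\tr(\lambda-H^A)_+\le\|H\|\,b(A).
\]
\end{lemma}

\begin{proof}
The first inequality is proved as in Proposition \ref{compare}. With
$\chi=\chi_A$ and $P,K$ as before we have $0\le\chi P\chi\le\Id$, so
\[
\tr(\lambda-H^A)_+\ge\tr\big(\chi(\lambda-H)\chi P\chi\big)
=\tr(\chi K\chi)+\tr\big(\chi H(1-\chi)P\chi\big).
\]
The last operator has rank at most $b(A)$ and norm at most $\|H\|$.
\end{proof}

Let $\Omega$ be a compact, translation invariant set of Delone sets in
$\RR^d$, with a common positive lower bound for the distances between
points. Let $\mu$ be an ergodic invariant probability measure on
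$\Omega$. We take $\calG=\Omega\times\RR^d$ with Lebesgue measure,
$\calH_\omega=\ell^2(\omega)$ and $u(\omega,x)=u(x)$, where $u\ge0$ is
continuous, is supported in the unit ball and has integral one. A
random operator has \emph{finite range} if there is an $R$ such that
$H_\omega(x,y)=0$ whenever $x$ and $y$ have distance greater than $R$.
Let $\Lambda_n$ be the ball of radius $n$ about the origin.

\begin{theorem}
Let $H\in\calN$ be selfadjoint and of finite range. For almost every
$\omega$,
\[
\frac{|\{i\mid\lambda_i(H_\omega^{\omega\cap\Lambda_n})<\lambda\}|}
{|\omega\cap\Lambda_n|}
\longrightarrow\frac{\rho_H(]-\infty,\lambda[)}{\tau(\Id)}
\]
at all continuity points of the right side.
\end{theorem}

\begin{proof}
For $0\le B\in\calN$ the function $h(\omega)=\tr(uB_\omega)$ is
essentially bounded. A shell of fixed width about $\partial\Lambda_n$
contains $O(n^{d-1})$ points of $\omega$. Hence
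$b(\omega\cap\Lambda_n)=O(n^{d-1})$ and, for almost every $\omega$,
\[
\int_{\Lambda_n}h(\omega-t)\,dt
=\sum_{x\in\omega}B_\omega(x,x)\int_{\Lambda_n}u(x-t)\,dt
=\tr(\chi_{\Lambda_n}B_\omega)+O(n^{d-1}).
\]
Wiener's ergodic theorem \cite{Wi} is the analogue of \eqref{ergodic}
for averages over the balls $\Lambda_n$. It gives
$\tr(\chi_{\Lambda_n}B_\omega)/\vol(\Lambda_n)\to\tau(B)$ almost surely.
Use this for $B=\Id$, noting that $\tau(\Id)>0$ by faithfulness, and
for $B=(\lambda-H)_+$ with rational $\lambda$. The claim follows from
Lemma \ref{discrete}, \eqref{layer} and Lemma \ref{diff}.
\end{proof}

We do not reprove the refinements for uniquely ergodic systems which
\cite{LPV07} mentions from the literature.

\section{Percolation models}\label{perc}

Let an infinite amenable group $\Gamma$ act freely on a countable graph
$X$ such that the quotient is a finite graph, and let $\calD$ be a
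fundamental set of vertices. Give $\Omega=\{0,1\}^X$ a Bernoulli
measure $\PP$; it is invariant and ergodic. Put
$X(\omega)=\{x\mid\omega_x=1\}$. We take $\calG=\Omega\times\Gamma$,
$\calH_\omega=\ell^2(X(\omega))$ and $u=\chi_\calD$. The following is
\cite[Thm.~8.2]{LPV07}.

\begin{theorem}
Let $H\in\calN$ be selfadjoint and of finite range, let $(I_n)$ be a
tempered F{\o}lner sequence, and put
$A_n(\omega)=X(\omega)\cap I_n\calD$. For almost every $\omega$,
\[
\frac{|\{i\mid\lambda_i(H_\omega^{A_n(\omega)})<\lambda\}|}
{|I_n|\,|\calD|}
\longrightarrow\frac{\rho_H(]-\infty,\lambda[)}{|\calD|}
\]
at all continuity points of the right side.
\end{theorem}

\begin{proof}
Choose a finite $S\subset\Gamma$ such that $S\calD$ contains all
vertices within distance $R$ of $\calD$. Then
$b(A_n(\omega))\le|\calD|\,|J_n|=o(|I_n|)$ by \eqref{folner}. By
\eqref{ergodic}, almost surely
$\tr(\chi_{A_n(\omega)}K_\omega)/|I_n|\to\tau(K)$ for all rational
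$\lambda$. Now apply Lemma \ref{discrete}, \eqref{layer} and Lemma
\ref{diff}.
\end{proof}

\end{document}
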